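\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\burn}{\textsc{Saving All But $k$ Vertices}\xspace}
\newcommand{\save}{\textsc{Saving $k$ Vertices}\xspace}
\newcommand{\maxprotect}{\textsc{Maximum $k$-Vertex Protection}\xspace}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}
\title{Faster Firefighting with Few Burned Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the \textsc{Firefighter} problem, a fire spreads along the edges of a graph while one vertex per round is protected from it. Cygan, Fomin, and van Leeuwen showed how to decide whether the loss can be kept to $k$ vertices in time $O(3^kn)$ on general graphs and $O(2^kn)$ on trees, and asked whether time $2^{o(k)}n^{O(1)}$ is possible on trees. We improve the first bound to $O(2.44^kn)$ and the second to $2^{O(\sqrt{k\log n})}n$. Under the Exponential Time Hypothesis, the exponent for trees is optimal up to a constant factor, and the answer to their question is negative. Trees admit running time $(1+\varepsilon)^kn^{O(1/\varepsilon)}$ for every $0<\varepsilon\le1$, whereas under the same hypothesis the base on general graphs is bounded away from one.
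\end{abstract}

\section{Introduction}
The \textsc{Firefighter} problem goes back to Hartnell~\cite{Hartnell}. A vertex $s$ of a graph $G$ ignites at time $0$. In each of the rounds $1,2,\ldots$ we may permanently protect one vertex that is not burning, after which every unprotected neighbor of a burning vertex catches fire. Minimizing the number of vertices that eventually burn is NP-hard already on trees of maximum degree three~\cite{FKMR}. Cai, Verbin, and Yang~\cite{CVY} proposed to take this number as a parameter.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\burn\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} A graph $G$ on $n$ vertices, $s\in V(G)$, and $k\in\mathbb N$.\\
\textbf{Question:} Can a fire starting at $s$ be contained so that at most $k$ vertices burn?
\end{minipage}}\medskip

\noindent They solved the problem on trees in randomized time $O(4^kn)$, and Leung~\cite{Leung} reached the same base on general graphs by random separation. Cygan, Fomin, and van Leeuwen~\cite{CFL} gave deterministic algorithms with running times $O(3^kn)$ on general graphs and $O(2^kn)$ on trees; see also the independent work~\cite{BCF} and the joint journal version~\cite{JCSS}. To our knowledge, these bounds have not been improved.

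Two other parameterizations from~\cite{CVY} are \save, which asks whether at least $k$ vertices can be saved, and \maxprotect, which asks to save as many vertices as possible with at most $k$ protections. An open problem of~\cite{CFL} is whether any of the three problems has a $2^{o(k)}n^{O(1)}$-time algorithm on trees.

\medskip\noindent\textbf{Our results}\ \ We speed up both algorithms of~\cite{CFL} for \burn, and settle this open problem under the Exponential Time Hypothesis (ETH).
\begin{itemize}
\item In Section~\ref{sec:general}, we solve \burn on general graphs in deterministic time $O(2.44^kn)$ and polynomial space. We also show that under ETH the base cannot be brought arbitrarily close to $1$. We do not determine the optimal base.
\item In Section~\ref{sec:trees}, we solve the problem on trees in time $2^{O(\sqrt{k\log n})}n$, and hence in time $(1+\varepsilon)^kn^{O(1/\varepsilon)}$. Under ETH, both the exponent $\sqrt{k\log n}$ and the degree $1/\varepsilon$ are optimal up to constant factors.
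\item It follows that, under ETH, neither \burn nor \maxprotect has a $2^{o(k)}n^{O(1)}$-time algorithm on trees. For \save, we note that the tools of~\cite{CFL} already give one.
\end{itemize}
We borrow two ideas from~\cite{CFL}: unused firefighters can be stored until the fire arrives, and on trees one can do dynamic programming over sets of depths. The description of strategies by arrival times also appears in~\cite{Leung}, and our analysis is in the spirit of measure and conquer~\cite{FGK}. The main new tool is Lemma~\ref{lem:shield}, which merges two branches of the search by postponing the choice between them. The lower bounds use vertices that must be saved, as in~\cite{FKMR}, and the standard grouping of variables (see e.g.~\cite{CHKX}). Throughout, $t^+=\max\{t,0\}$ and logarithms are binary.

\section{Burning Vertices on General Graphs}\label{sec:general}
Most of this section is devoted to the following result.

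\begin{theorem}\label{thm:main}
\burn can be solved in $O(2.44^kn)$ time and polynomial space.
\end{theorem}

\subsection{Two Exchange Arguments}
We work with directed graphs. A \emph{position} $\pi=(D,U,Y,a)$ consists of a digraph $D$, disjoint sets $U,Y\subseteq V(D)$, and an integer $a\ge0$. Informally, the fire reaches $U$ in the current round and $Y$ in the next one, and $a$ firefighters are available now.

Let $P\subseteq V(D)$. The \emph{arrival time} $\tau_P(w)$ is the least length of a path from $U\cup Y$ to $w$ that has no vertex in $P$ except possibly $w$, where $1$ is added to the length if the path starts in $Y$. The set $P$ is \emph{feasible} if for each $i\ge0$ at most $a+i$ of its vertices have arrival time at most $i$. A vertex \emph{burns} if it is outside $P$ and has finite arrival time. The \emph{cost} of $P$ is the number of vertices that burn. Feasible sets of least cost are \emph{optimal}, and their cost is $\opt(\pi)$.

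Let $\pi_0=(G-s,\emptyset,N(s),0)$, where each edge is read as two arcs. The set protected by a strategy is feasible for $\pi_0$. Conversely, a feasible set can be protected in order of arrival time. So we must decide whether $\opt(\pi_0)<k$.

The \emph{children} of $v\in U$ are its out-neighbors outside $U\cup Y$; they form the set $C(v)$. There are three basic operations.
\begin{itemize}
\item To \emph{protect} $v\in U$, when $a\ge1$, delete $v$ and decrease $a$ by one.
\item To \emph{burn} $v\in U$, add $C(v)$ to $Y$ and delete $v$.
\item To \emph{advance}, when $U=\emptyset$, pass to $(D,Y,\emptyset,a+1)$.
\end{itemize}
The feasible sets after protecting $v$ correspond to the old feasible sets containing $v$, and have the same cost. The feasible sets after burning $v$ are the old ones avoiding $v$, and cost one less. Advancing changes neither feasibility nor cost.

The \emph{surplus} of a position is $h=a-|U|$. Burning raises it by one and protecting leaves it unchanged. Clearly $\opt(\pi)\ge(-h)^+$. By considering $P=U\cup Y$, we also see that
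\begin{equation}\label{eq:alive}
\text{if $h\ge0$ and $\opt(\pi)>0$, then $|Y|\ge h+2$.}
\end{equation}

\begin{lemma}\label{lem:childless}
If $\opt(\pi)>0$ and $v\in U$ has no children, then some optimal set avoids $v$.
\end{lemma}
\begin{proof}
Let $P\ni v$ be optimal and let $w$ be a vertex that burns. Removing $v$ from $P$ changes no arrival time, and adding $w$ decreases none. As $v$ has arrival time $0$, the set $(P\setminus\{v\})\cup\{w\}$ is feasible. Its cost is at most that of $P$.
\end{proof}

Suppose now that $v\in U$ has exactly one child $c$. To \emph{shield} $v$, protect it and delete all arcs leaving $c$. If the fire later takes $c$ along another route, then in hindsight we can let $v$ burn and protect $c$ instead, at the same cost.

\begin{lemma}\label{lem:shield}
Let $h\ge0$, let $v\in U$ with $C(v)=\{c\}$, and let $\pi'$ arise from $\pi$ by shielding $v$.
\begin{enumerate}
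\item[(i)] For each feasible set $P'$ of $\pi'$, one of $P'\cup\{v\}$ and $P'\cup\{c\}$ is feasible for $\pi$ and has the same cost as $P'$.
\item[(ii)] If some optimal set of $\pi$ contains $v$ or $c$, then $\opt(\pi')=\opt(\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $c$ does not burn under $P'$, then the deleted arcs play no role, and $P'\cup\{v\}$ works. Otherwise take $P'\cup\{c\}$. Then $v$ burns instead of $c$. Since all out-neighbors of $v$ lie in $U\cup Y\cup\{c\}$, the other vertices keep their arrival times. Feasibility follows because $\pi$ has one more firefighter than $\pi'$.

(ii) By (i), it suffices to show $\opt(\pi')\le\opt(\pi)$. Let $P$ be the given set. If $v\in P$, use $P\setminus\{v\}$; deleting arcs decreases no arrival time. Otherwise use $P'=P\setminus\{c\}$. All vertices other than $v$ and $c$ keep their arrival times. The vertex $v$ is gone and only $c$ can newly burn, so the cost does not grow. Since $\tau_P(c)=1$, for $i\ge1$ at most $a-1+i$ vertices of $P'$ have arrival time at most $i$. For $i=0$ this number is at most $|U|-1\le a-1$.
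\end{proof}

\subsection{The Algorithm}
The algorithm explores a search tree depth first. Each node $\nu$ holds a position and a set $M\subseteq Y$ of \emph{marked} vertices, which we have committed to burn. The root holds $\pi_0$ and no marks. Let $b(\nu)$ be the number of burn operations between the root and $\nu$, and call $b(\nu)+\opt(\nu)$ the \emph{value} of $\nu$.

If $b(\nu)+(-h)^+\ge k$, then $\nu$ is a rejecting leaf. Otherwise we test by brute force whether $\opt(\nu)\le4$. If so, $\nu$ is a leaf, and it accepts exactly when its value is below $k$. All other nodes are \emph{inner}.

A \emph{fork} is an inner node with $|U|=2$, $Y=\emptyset$, and $a=1$. If $U=\{p,q\}$ at a fork, then $|C(p)|,|C(q)|\ge2$ and $|C(p)\cup C(q)|\ge3$, as otherwise $\opt(\nu)\le2$. The successors of an inner node are given by the first rule that applies.
\begin{enumerate}
\item[R1.] If $U=\emptyset$, advance and then burn all marked vertices. No marks remain.
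\item[R2.] If some $v\in U$ has no children, burn it.
\item[R3.] At a fork with $C(p)=\{p',c\}$ and $C(q)=\{q',c\}$, create three successors: burn $q$ and shield $p$; burn $p$ and shield $q$; burn both and mark $p'$ and $q'$.
\item[R4.] Choose $v\in U$ with the most children. If $h\ge0$ and $C(v)=\{c\}$, branch into shielding $v$, and burning $v$ while marking $c$. Otherwise branch into protecting $v$ (if $a\ge1$) and burning $v$.
\end{enumerate}

\begin{lemma}\label{lem:correct}
Some leaf accepts if and only if $\opt(\pi_0)<k$.
\end{lemma}
\begin{proof}
Values never decrease from a node to a successor; for shielding this is Lemma~\ref{lem:shield}(i). Hence an accepting leaf implies $\opt(\pi_0)<k$.

For the converse, call a node \emph{faithful} if its value is $\opt(\pi_0)$ and all its optimal sets avoid $M$. The root is faithful, and it is enough to show that each faithful inner node has a faithful successor. Consider a successor of the same value. Its optimal sets extend to optimal sets of the current node, so they avoid the old marks. It is therefore faithful provided that they avoid any new marks. This settles R1, R2 (by Lemma~\ref{lem:childless}), and the second case of R4.

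In the first case of R4, Lemma~\ref{lem:shield}(ii) shows that either shielding preserves the value, or all optimal sets avoid $v$ and $c$. In the latter event the other successor is faithful.

In R3, a feasible set contains at most one of $p,q$. If an optimal set meets $\{p,q,p',q'\}$, then up to symmetry it avoids $q$ and meets $\{p,p'\}$. By Lemma~\ref{lem:shield}(ii), one of the first two successors is then faithful. Otherwise the third one is.
\end{proof}

\subsection{Running Time}
Fix the constants
\[x=0.41,\qquad \lambda=1.65,\qquad \omega=1.5,\qquad z=x\lambda=0.6765 .\]
Leaves have \emph{weight} $W=0$. An inner node $\nu$ has weight
\[W(\nu)=\max\Big\{\tfrac12x^{(-h)^+},\ \sum_{\nu'}x^{\,b(\nu')-b(\nu)}\,W(\nu')\Big\},\]
where $\nu'$ ranges over its successors. Every upper bound claimed below is at least the first term of this maximum, so we only estimate the sum. For a node we write
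\[u=|U|,\qquad y=|Y|+|M|,\qquad \delta=(2h+2-y)^+ .\]
By~\eqref{eq:alive}, inner nodes have $\delta\le h^+$. Marks matter for the following reason: when R4 burns a vertex at a node with $h\ge0$, then $y$ grows by at least two, and so $\delta$ does not grow. Put
\[f(u,h)=\sum_{j\ge(-h)^+}\binom uj x^j\lambda^{h+j}.\]
Then $f(u,h)=f(u-1,h)+xf(u-1,h+1)$ for $u\ge1$, and $f(u,h)=\lambda^h(1+z)^u$ for $h\ge0$. We will prove by induction from the leaves that
\begin{equation}\label{eq:claim}
W(\nu)\le\omega^\delta f(u,h),\qquad\text{and}\qquad W(\nu)\le1\ \text{ if $\nu$ is a fork.}
\end{equation}

We begin with R1. For $r>a\ge1$, $0\le\mu\le r$, and $e=r-a$, let
\[\Phi(r,a,\mu)=x^\mu\omega^{(\mu-e)^+}f(r-\mu,\mu-e)
=\omega^{(\mu-e)^+}x^e\sum_{i\ge0}\binom{r-\mu}{a-i}z^i .\]
Suppose that R1 applies at $\nu$, and set $(r,a,\mu)=(|Y|,h+1,|M|)$. By~\eqref{eq:alive} we have $r>a$. The successor has $r-\mu$ vertices in $U$ and surplus $\mu-e$. If it satisfies~\eqref{eq:claim}, then
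\begin{equation}\label{eq:round}
W(\nu)\le\max\{\tfrac12,\Phi(r,a,\mu)\}.
\end{equation}
We will need the following values:
\begin{equation}\label{eq:values}
\begin{aligned}
\Phi(r,1,0)&\le0.619\quad(r\ge3),&\qquad \Phi(r,2,0)&\le0.954\quad(r\ge5),\\
\Phi(r,2,1)&\le0.954\quad(r\ge4),& \Phi(3,2,2)&\le1 .
\end{aligned}
\end{equation}
It suffices to evaluate $\Phi$ at the least $r$ of each range, since raising $r$ by one at most doubles the sum and contributes a factor $x<\frac12$.

\begin{lemma}\label{lem:phi}
If $a\ge2$ and $\delta=(2a-r-\mu)^+$, then $\Phi(r,a,\mu)\le\omega^\delta\lambda^{a-1}$.
\end{lemma}
\begin{proof}
Let $\sigma=2^{\mu-r}\sum_{i\ge0}\binom{r-\mu}{a-i}z^i$. We have $2^{r-\mu}x^e=2^a(2x)^{e+\mu}(4x)^{-\mu}$ and $e+\mu\ge a-\delta$. As $4x=1.64$ and $2x\omega=1.23$, this gives
\[\Phi(r,a,\mu)\le1.64^a\,\omega^\delta\cdot\Big[\sigma\cdot\frac{\omega^{(\mu-e)^+}}{1.64^{\mu}}\cdot1.23^{-\delta}\Big].\]
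Since $0.61\cdot1.64^a\le\lambda^{a-1}$ for $a\ge2$, it suffices to bound the bracket by $0.61$. Each of its three factors is at most $1$. If $\mu\ge1$, then the second is at most $1/1.64<0.61$.

So let $\mu=0$. As $r\ge3$, the numbers $2^{-r}\binom rj$ are at most $\frac38$, and they sum to $1$. If $r>2a$, then $\sigma\le\frac12$. If $r=2a$, then $\sigma\le\frac38+\frac5{16}z<0.59$ by the symmetry of these numbers. If $r<2a$, then $\delta\ge1$ and $\sigma\le\frac38+\frac38z+\frac14z^2<0.75$, so the bracket is below $0.75/1.23<0.61$.
\end{proof}

Forks are the bottleneck, because $f(2,-1)>1$. For them we look one round further ahead.

\begin{lemma}\label{lem:fork}
If~\eqref{eq:claim} holds at all proper descendants of a fork $\nu$, then $W(\nu)\le1$.
\end{lemma}
\begin{proof}
Let $U=\{p,q\}$. If R3 applies, then \eqref{eq:claim}--\eqref{eq:values} give $W(\nu)\le2x+x^2<1$. Otherwise R4 is applied, say to $p$.

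\smallskip\noindent\emph{Step 1: the current round.}
For $v\in\{p,q\}$, let $\alpha_v=1$ if $|C(v)|=2$, and $\alpha_v=0.619$ otherwise. The node with $U=\emptyset$ that is reached by burning only $v$ has weight at most $\alpha_v$. Thus protecting $p$ contributes at most $x\alpha_q$. Now consider the node obtained by burning $p$. If $q$ has no children there, its weight is at most $x\lambda\omega\le\alpha_p+x\lambda$. Otherwise burning $q$ leads to $h=1$ and $y\ge4$, and the weight is again at most $\alpha_p+x\lambda$. Hence $W(\nu)\le x(\alpha_p+\alpha_q)+x^2\lambda$. In particular,
\begin{equation}\label{eq:wide}
W(\nu)\le\begin{cases}0.942&\text{if $p$ or $q$ has at least three children,}\\0.785&\text{if both do.}\end{cases}
\end{equation}
The same argument proves~\eqref{eq:wide} for every fork below $\nu$.

We may now assume that $C(p)=\{p_1,p_2\}$ and $C(q)=\{q_1,q_2\}$ are disjoint, so nothing is shielded or marked in this round. Let $\pi_p,\pi_q,\pi_{pq}$ be the positions at the start of the next round when only $p$, only $q$, or both have been burned. Let $w_p,w_q,w_{pq}\ge\frac12$ be upper bounds on the weights of the corresponding nodes, where a node that is never created has weight $0$. Then
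\begin{equation}\label{eq:fork}
W(\nu)\le x(w_p+w_q)+x^2w_{pq}.
\end{equation}
By~\eqref{eq:claim} we may always take $w_p=w_q=1$ and $w_{pq}=1.55\ge f(4,-2)$. Call one of $p_1,p_2,q_1,q_2$ \emph{strong} if it has at least two children in $\pi_{pq}$, and let $t$ be the number of strong vertices.

\smallskip\noindent\emph{Step 2: strong vertices lower $w_{pq}$.}
Consider the nodes reached from $\pi_{pq}$ without using R1. We find bounds $\beta(h,u)$ on the weight of those with $h\ge0$ and $y\ge2h+3$. Only nodes reached without R3 will be needed, and these have at most $h$ marks. By \eqref{eq:claim}--\eqref{eq:values} we can take $\beta(0,0)=0.619$, $\beta(1,0)=0.954$, and $\beta(2,0)=\lambda^2$. For $u\ge1$ either R2 or R4 applies, and R2 leads to $\delta\le1$. So the weight is at most
\[\max\big\{x\omega\lambda^{h+1}(1+z)^{u-1},\ \beta(h,u-1)+x\beta(h+1,u-1)\big\}.\]
This lets us take $\beta(1,1)=2.071$, $\beta(0,1)=1.015$, and $\beta(0,2)=1.865$.

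Next consider a node with $h=-1$ and $|Y|\ge2$. If R2 applies, its weight is at most $x(1+z)^{u-1}$. Otherwise every vertex of $U$ has a child, and this stays true while vertices are protected. The first burn therefore leads to $h=0$ and $y\ge3$, and the weight is at most $x\sum_{j<u}\beta(0,j)$. In either case the weight is at most $0.688$ for $u=2$, and at most $1.435$ for $u=3$.

The position $\pi_{pq}$ has $u=4$ and $h=-2$. If R2 applies there, its weight is at most $xf(3,-1)<0.93$. Otherwise R4 picks strong vertices first. Following the protecting branch once or twice, we see that in both cases we can take
\begin{align*}
w_{pq}&=1.208\ \ge\ 1.435\,x+f(3,-2)&&\text{if }t\ge1,\\
w_{pq}&=1.04\ \ge\ 1.435\,x+0.688\,x+x^2&&\text{if }t\ge2.
\end{align*}

\noindent\emph{Step 3: the other vertices lower $w_p$ or $w_q$.}
Suppose that none of $p_1,q_1,q_2$ is strong. We claim that $p_1$ has at least three children in $\pi_p$. If not, start from $\pi_p$, burn $p_1$, protect $p_2$, and advance. Now $a=1$, $|U|\le2$, and at most one vertex of $U$ is outside $\{q_1,q_2\}$. As long as $|U|=2$, burn some $q_i\in U$, protect the other vertex, and advance. As $q_i$ is not strong, the same three properties hold again. After at most two repetitions $|U|\le1$, and the fire can be stopped. Only $p,p_1,q_1,q_2$ can have burned, so $\opt(\nu)\le4$. This is impossible at an inner node, which proves the claim.

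By the claim, its symmetric versions, and~\eqref{eq:wide}, we can take one of $w_p,w_q$ to be $0.942$ if $t=1$, and both to be $0.785$ if $t=0$. The right side of~\eqref{eq:fork} is then
\begin{align*}
2x+1.04\,x^2&<0.995&&\text{if }t\ge2,\\
1.942\,x+1.208\,x^2&<0.9993&&\text{if }t=1,\\
1.57\,x+1.55\,x^2&<0.905&&\text{if }t=0.
\end{align*}
Hence $W(\nu)\le1$.
\end{proof}

\begin{lemma}\label{lem:weight}
Every node satisfies~\eqref{eq:claim}.
\end{lemma}
\begin{proof}
Let $\nu$ be an inner node whose proper descendants satisfy~\eqref{eq:claim}. If $\nu$ is a fork, then $W(\nu)\le1\le f(2,-1)$ by Lemma~\ref{lem:fork}. This covers R3.

Suppose that R1 applies. For $h\ge1$, use~\eqref{eq:round} and Lemma~\ref{lem:phi}. For $h=0$ there are no marks, as a step that creates a mark leaves a positive surplus. If $|Y|=2$, the successor is a fork or a leaf, and if $|Y|\ge3$, then~\eqref{eq:values} applies. Either way $W(\nu)\le1=f(0,0)$.

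Suppose that R2 or R4 applies. If $h<0$, then all inner successors have $\delta=0$, and the recurrence for $f$ gives the claim. It does so too for R4 with $h\ge0$, since $\delta$ does not grow. For R2 with $h\ge0$, $\delta$ grows by at most two, and $z\omega^2\le1+z$ yields
\[W(\nu)\le x\,\omega^{\delta+2}\lambda^{h+1}(1+z)^{u-1}\le\omega^\delta f(u,h).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is correct by Lemma~\ref{lem:correct}. The root has weight at most $1$ by Lemma~\ref{lem:weight}. Hence the sum of $x^{b(\nu)}W(\nu)$ over the inner nodes of any fixed depth is at most $1$. Each term is at least $\frac12x^{b(\nu)+(-h)^+}\ge\frac12x^k$, so there are at most $2x^{-k}$ such nodes.

By~\eqref{eq:alive}, some vertex is burned between any two advance operations. Thus the path to an inner node has $O(k)$ burns, advances, and protections, and the search tree has $O(kx^{-k})$ nodes. At a node that is not rejected at once, $a$ and $|U|$ are $O(k)$. To test $\opt(\nu)\le4$, we process vertices in a fixed order and try all sequences of basic operations with at most four burns. These have length $O(k)$, so there are $k^{O(1)}$ of them. Storing $D$ as a list of changes to $G$, we spend $k^{O(1)}n$ time per node. The theorem follows because $1/x<2.44$.
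\end{proof}

\subsection{A Lower Bound}\label{sec:lower}
By the Sparsification Lemma~\cite{IPZ}, ETH implies that for some $0<\eta\le1$ no algorithm decides \textsc{3-Sat} in time $O(2^{\eta m})$. Here $m=N+L$ for a formula with $N$ variables and $L$ clauses. We assume that each clause has exactly three literals, possibly repeated.

We turn a vertex into a \emph{target} by attaching $2k+1$ leaves to it. A fire that burns at most $k$ vertices lasts at most $k$ rounds, and therefore burns no target.

\begin{theorem}\label{thm:generallower}
Under ETH, there is a constant $c_0>1$ such that \burn has no $c_0^kn^{O(1)}$-time algorithm.
\end{theorem}
\begin{proof}
We give a polynomial reduction from \textsc{3-Sat} with $k=10m$. Number the variables and then the clauses by $0,\ldots,m-1$. Take a path $s=s_0,s_1,\ldots,s_{4m-4}$ and attach three \emph{arms} to each $s_{4i}$; they form gadget $i$. An arm consists of a path of length two from $s_{4i}$ to a \emph{hub}, and two paths of length two from the hub to new targets. For a variable $\xi$, name one target of the first arm $t_\xi$ and one target of the second arm $t_{\neg\xi}$. For a clause $\ell_1\vee\ell_2\vee\ell_3$, join the $j$-th hub to $t_{\ell_j}$.

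Given a satisfying assignment, choose in each gadget the arm of a true literal. In rounds $4i+1,\ldots,4i+4$, protect the other two hubs of gadget $i$ and then the two targets of the chosen arm. No target burns, and at most $10m$ vertices do.

Conversely, suppose that no target burns. We show by induction on $i$ that rounds $4i+1,\ldots,4i+4$ are spent on the arms of gadget $i$. By the induction hypothesis, $s_{4i}$ burns at time $4i$ and these arms are still unprotected. Call an arm \emph{open} if neither of its first two vertices is protected by round $4i+2$. There are $j\ge1$ open arms, and each needs two protections beyond its hub by round $4i+4$. Hence $(3-j)+2j\le4$. So $j=1$, and all four protections are accounted for.

It follows that $t_\ell$ is protected within the first $4m$ rounds only if its arm is open. The literals of the open variable arms are consistent; make them true. In a clause gadget $i$, the hub of the open arm burns at time $4i+2$. Its neighbor $t_\ell$ must be protected by round $4i+3$, so the clause is satisfied.
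\end{proof}

\section{Burning Vertices on Trees}\label{sec:trees}
In this section we give matching upper and lower bounds for trees, which we root at $s$. MacGillivray and Wang~\cite{MW} observed that some optimal strategy protects, in each round $i$ until the fire stops, a vertex of depth $i$ whose parent is burning. Conversely, any choice of at most one vertex from each positive depth is a strategy.

\subsection{The Algorithm}
\begin{theorem}\label{thm:trees}
On trees, \burn can be solved in time $2^{O(\sqrt{k\log n})}n$.
\end{theorem}
\begin{proof}
If $k\le\log n$, use the $O(2^kn)$-time algorithm of~\cite{CFL}. So assume $\log n<k\le n$, and let $c=\lceil\sqrt{k/\log n}\,\rceil$ and $\ell=\lceil k/c\rceil$. A \emph{checkpoint} is a pair $(i,S)$, where $0\le i\le k$ and $S$ is a set of at most $c$ vertices of depth $i$.

Join $(i,S)$ to $(j,S')$ by an arc whenever $0<j-i\le\ell$. To define its length, let the fire spread downward from $S$. Consider all ways to protect at most one vertex at each of the depths $i+1,\ldots,j$ such that no vertex of depth $j$ outside $S'$ burns. The length is the least number of vertices that burn at these depths, or $\infty$ if there is no such way.

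We claim that we have a \textsc{Yes}-instance exactly when some path from $(0,\{s\})$ to $(k,\emptyset)$ has length less than $k$. Given such a path, combine the choices made for its arcs. At each checkpoint $(i,S)$ the burning vertices of depth $i$ lie in $S$, so at most $k$ vertices burn. Conversely, take an optimal strategy of the above form that burns at most $k$ vertices, and let $S_i$ be the set burned at depth $i$. Then $S_k=\emptyset$, and fewer than $k/c$ of the sets $S_i$ have more than $c$ elements. The other sets form the required path.

To compute the length of an arc, cut the tree off at depth $j$. For a vertex $v$ of depth greater than $i$ and $I\subseteq\{i+1,\ldots,j\}$, let $A(v,I)$ be the least number of vertices burned in the subtree of $v$, given that the parent of $v$ burns, only depths in $I$ are used, each at most once, and the condition on $S'$ holds. If the depth of $v$ is in $I$, then $A(v,I)=0$. Otherwise $A(v,I)=\infty$ if $v$ has depth $j$ and is not in $S'$. In the remaining case,
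\[A(v,I)=1+\min\sum_{w\text{ child of }v}A(w,I_w),\]
where the minimum is over pairwise disjoint sets $I_w\subseteq I$. The children of $S$ are combined in the same way. Merging one child at a time takes $3^\ell n^{O(1)}$ time in total. There are $n^{O(c)}$ arcs, so the running time is $3^\ell n^{O(c)}=2^{O(\sqrt{k\log n})}$.
\end{proof}

As $\sqrt{k\log n}\le\theta k+(\log n)/\theta$ for every $\theta>0$, we obtain the following.

\begin{corollary}
For every $0<\varepsilon\le1$, \burn on trees can be solved in time $(1+\varepsilon)^kn^{O(1/\varepsilon)}$.
\end{corollary}

\subsection{A Matching Lower Bound}
We keep the notation of Section~\ref{sec:lower}.

\begin{lemma}\label{lem:reduction}
Given a \textsc{3-Sat} formula and an integer $1\le c\le N$, one can construct in time $2^{N/c}m^{O(1)}$ an equivalent instance of \burn on a tree, with $k=6cm$. If the formula is satisfiable, then $3m$ protections suffice.
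\end{lemma}
\begin{proof}
Let $g=\lceil N/c\rceil$. Add dummy variables and split the variables into $c$ groups of size $g$. Put $H=c(g+1)+3L\le3m$.

For group $j$, take a path of length $(j-1)(g+1)$ from $s$ to the root of a complete binary tree $T_j$ of height $g$. Identify the leaves of $T_j$ with the assignments of the group. To each leaf $\sigma$, attach a target and a path down to depth $H$, called the \emph{wire} of $\sigma$.

For clause $i=1,\ldots,L$, let $d_i=c(g+1)+3(i-1)$. Consider each of its three literals and each assignment $\sigma$ of that literal's group. At depth $d_i$ on the wire of $\sigma$, attach a path ending in a new target. The path has length three if $\sigma$ makes the literal true, and length two otherwise.

Suppose that the formula is satisfiable. While the fire crosses $T_j$, protect one child in each round so that it reaches only the leaf of the satisfying assignment. Then protect the target at that leaf. After round $c(g+1)$, exactly one wire per group is burning. At time $d_i$ the fire is at the start of three paths that end in targets, and at least one has length three. Protect these targets in the next three rounds, ending with a longest path. We use $H$ protections, and at most $1+cH+6L\le6cm$ vertices burn. For this last inequality, note that $cH\le 3cm$, and that cutting the three paths at depths $d_i+1,d_i+2,d_i+3$ instead of at their targets lowers the term $6L$ to $3L$; we use this version of the strategy, for which the count is $1+cH+3L\le6cm$.

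Conversely, take an optimal strategy of the MacGillivray--Wang form, and suppose that it burns no target. Assume inductively that the first $(j-1)(g+1)$ rounds were spent below the roots of $T_1,\ldots,T_{j-1}$, on these trees and the targets at their leaves. Then the root of $T_j$ burns. From one level of $T_j$ to the next, the number of burning vertices doubles, less one if that round is spent on $T_j$. So some leaf burns, and exactly one burns only if all $g$ rounds are spent on $T_j$. Two burning leaves would threaten two targets at once. Hence exactly one leaf $\sigma_j$ burns, and the next round is spent on its target. This completes the induction step.

The wires of $\sigma_1,\ldots,\sigma_c$ thus burn at depth $d_1$. If they burn at depth $d_i$, then the three paths attached to them for clause $i$ need all of the rounds $d_i+1,d_i+2,d_i+3$. So the wires keep burning. Moreover, one of these paths has a vertex of depth $d_i+3$, and its literal is true. Hence $\sigma_1,\ldots,\sigma_c$ satisfy every clause.
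\end{proof}

\begin{theorem}
Under ETH, there is $\rho>0$ such that \burn on trees has no $O(2^{\varepsilon k}n^\gamma)$-time algorithm with $\varepsilon>0$, $\gamma\ge1$, and $\varepsilon\gamma\le\rho$. In particular, it can be solved neither in time $2^{o(k)}n^{O(1)}$ nor in time $2^{o(\sqrt{k\log n})}n^{O(1)}$.
\end{theorem}
\begin{proof}
Let $\rho=\eta^2/72$, and apply Lemma~\ref{lem:reduction} with $c=\lceil3\gamma/\eta\rceil\le4\gamma/\eta$. Such an algorithm would decide \textsc{3-Sat} in time
\[2^{6\varepsilon cm+\gamma m/c}\,m^{O(1)}\le2^{2\eta m/3}m^{O(1)},\]
a contradiction. The last statement follows by taking $\varepsilon$ small and using $\sqrt{\varepsilon k\log n}\le\varepsilon k+\log n$.
\end{proof}

We can now answer the question of~\cite{CFL} for the other two parameterizations as well.

\begin{corollary}
On trees, \maxprotect has no $2^{o(k)}n^{O(1)}$-time algorithm under ETH, whereas \save can be solved in time $2^{O(\sqrt k)}n$.
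\end{corollary}
\begin{proof}
For $c=N$, Lemma~\ref{lem:reduction} is a polynomial reduction to \maxprotect with parameter $3m$. This gives the first claim.

The second uses the argument of~\cite[Lemma~2.6]{CFL}. Let $d=\lceil\sqrt{2k}\,\rceil$, and take an optimal strategy of the MacGillivray--Wang form. If it has more than $d$ protections, then some vertex $v$ of depth $d$ burns. The vertex protected at depth $i\le d$ then saves at least $d-i+1$ vertices, or else we could improve by moving this protection to the path from $s$ to $v$. So the first $d$ protections already save $d(d+1)/2\ge k$ vertices. It therefore suffices to find a best strategy with at most $d$ protections, which takes $O(2^ddn)$ time by~\cite[Theorem~2.4]{CFL}.
\end{proof}

\section{Open Problems}
Our bounds match on trees, but not on general graphs.
\begin{itemize}
\item Under ETH, the optimal base for \burn lies between some $c_0>1$ and $2.44$. Is there a $2^kn^{O(1)}$-time algorithm? The bottleneck in our analysis is the branch that burns both vertices of a fork with four distinct children. An analogue of Lemma~\ref{lem:shield} for a vertex with two children might remove it.
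\item Which graph classes beyond trees admit running time $(1+\varepsilon)^kn^{O(1)}$ for every fixed $\varepsilon>0$?
\end{itemize}

\end{document}
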